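# A short proof of the isomorphism theorem for WKL₀\* without Σ⁰₁-induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiori-Carones, Kołodziejczyk, Wong and Yokoyama proved that two countable models of $\mathrm{WKL}_0^*$ are isomorphic if they have the same first-order part and share a failure of $\Sigma^0_1$-induction. We give a short, self-contained proof of the full theorem, with parameters. It rests on one recursion on finite sets and one extension lemma. It uses no truth definition and no nonstandard formulas.

## 1. Introduction

The theory $\mathrm{RCA}_0^*$ consists of basic arithmetic, the totality of exponentiation, $\Delta^0_1$-comprehension and $\Delta^0_0$-induction. Adding Weak König's Lemma gives $\mathrm{WKL}_0^*$.

**Theorem** (Fiori-Carones, Kołodziejczyk, Wong, Yokoyama [3, Theorem 2.1]). *Let $(M,\mathcal X)$ and $(M,\mathcal Y)$ be countable models of $\mathrm{WKL}_0^*$ such that $(M,\mathcal X\cap\mathcal Y)\models\neg\mathrm I\Sigma^0_1$. Let $\bar c$ be a finite tuple from $M$ and $\bar C$ a finite tuple from $\mathcal X\cap\mathcal Y$. Then there is an isomorphism from $(M,\mathcal X)$ onto $(M,\mathcal Y)$ that fixes $\bar c$ and $\bar C$.*

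**Previous work.** The only earlier proof I know is the one in [3]. Recent papers such as [6, 7] quote the theorem from there. That proof is related to Kossak's construction of automorphisms [5], and it uses a truth-coding method which [3] credits to Smoryński, Kotlarski and Vencovská.

It is a back-and-forth construction. The two tuples are required to agree on all $\Delta_0$ formulas with Gödel number below a nonstandard $\epsilon$, with parameters taken from a cofinal sequence and from below a bound $b$. Each step describes the new element by a formula of nonstandard length and estimates the Gödel number of that formula. It then replaces $b$ and $\epsilon$ by $\log\log\log b$ and $\log\log\epsilon$. Numbers and sets need separate steps, and the step for sets must also control the values of nonstandard terms.

**What is new.** The contribution of this paper is a simpler proof of the same theorem. We replace the invariant just described by the recursion $(*)$ in Section 4. This has three effects.

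1. **There is no arithmetized syntax.** The satisfaction predicate, the nonstandard formulas, and the estimates on their Gödel numbers and terms all disappear.
2. **Nothing shrinks during the construction.** One fixed equivalence relation has the back-and-forth property. Agreement at level $i$ allows extension at all levels below $i$. The levels form a cut, which has no last element, so no level is lost.
3. **There is only one extension step.** Numbers are recovered at the end as singletons.

From [3] we keep the general plan: go back and forth, code the information about a new set by a number, and find a matching set by Weak König's Lemma. The recursion adapts the classical Fraïssé–Hintikka types (see [2]). The proof in [3] also quotes a lemma on cuts [4, Lemma 9] and the Chong–Mourad coding lemma [1, Proposition 4]. We prove the versions we need, as Lemma 1 and as Step 1 of Lemma 3.

## 2. Conventions

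Fix $M,\mathcal X,\mathcal Y$ as in the theorem. A condition is *elementary* if it is given by a bounded formula in the language with exponentiation, possibly with parameters. A function is elementary if its graph is elementary and its values are bounded by a term of that language.

We use only the following basic facts about models of $\mathrm{RCA}_0^*$ (see [8]).

- The collection scheme $\mathrm B\Sigma^0_1$ holds.
- Elementary conditions are $\Delta^0_1$ and satisfy induction and comprehension.
- For every set $X$ and number $a$, the set $X{\restriction}a=X\cap[0,a)$ is *$M$-finite*, that is, coded by an element of $M$.

We code a pair $(x,y)$ by $(x+y)^2+x$, a finite set $F$ by $\sum_{x\in F}2^x$, and a sequence $s$ by the set of pairs $(j,s_j)$. For a tuple $\bar X$, the truncation $\bar X{\restriction}a$ is taken entry by entry.

A *cut* is a nonempty initial segment of $M$ closed under successor. A *$\Sigma$-cut* is a cut that is $\Sigma^0_1$-definable with parameters from $M$ and $\mathcal X\cap\mathcal Y$. By hypothesis, induction fails for some $\Sigma^0_1$ formula $\varphi$ with such parameters. By $\mathrm B\Sigma^0_1$, the set $\{x:\forall y\le x\ \varphi(y)\}$ is then a $\Sigma$-cut different from $M$.

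## 3. A short cofinal sequence

Let $E(x)=2^{2^{2^x}}$, and let $b_k=E^k(16)$ be the $k$-th iterate of $E$ on $16$. We say that an iterate *exists* if the sequence of values leading up to it is $M$-finite.

**Lemma 1.** *There are a $\Sigma$-cut $I$ and a number $n>I$ such that $b_n$ exists.*

*Proof.* The set $J=\{k:b_k\text{ exists}\}$ is a $\Sigma$-cut. The numbers $b_k$, for $k\in J$, are cofinal in $M$, since otherwise $J$ would be a proper cut with an elementary definition. It suffices to find a $\Sigma$-cut properly contained in $J$. Suppose there is none.

Let $J$ be closed under an elementary function $f$, defined without set parameters, such that $f(x)>x$ for all $x$. For $x\in J$, the set $\{k:f^k(x)\text{ exists and lies in }J\}$ is a $\Sigma$-cut contained in $J$, so it equals $J$. Thus $f^k(x)\in J$ for all $k,x\in J$.

Taking $f(x)=x+1$ shows that $J$ is closed under addition. Then $f(x)=2x+1$ shows that $J$ is closed under exponentiation. Finally, $f=E$ shows that $b_k\in J$ for all $k\in J$. Hence $J=M$. But $M$ properly contains a $\Sigma$-cut, a contradiction. ∎

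Fix such $I$ and $n$. Write $I=\{i:\exists y\,\theta(i,y)\}$, where $\theta$ is bounded and its set parameters lie in $\mathcal X\cap\mathcal Y$. For $i\in I$, let $a_i$ be the least $a$ such that

$$\forall j\le i\ \exists y\le a\ \theta(j,y).$$

This number exists by $\mathrm B\Sigma^0_1$. The displayed bounded formula expresses "$i\in I$ and $a_i\le a$" in both models. The sequence $(a_i)_{i\in I}$ is nondecreasing, and each initial part $\langle a_0,\dots,a_i\rangle$ is $M$-finite. The sequence is cofinal in $M$, since otherwise the proper cut $I$ would have a bounded definition.

## 4. Types

Consider the following three *basic relations* between sets:

$$U\not\subseteq V,\qquad \exists u\in U\ \exists v\in V\ (u+v\in W),\qquad \exists u\in U\ \exists v\in V\ (u\cdot v\in W).$$

For $i\in I$ and a tuple of sets $\bar X$, let $d_i(\bar X)$ be the truth table of these relations on the first $i$ entries of $\bar X{\restriction}a_i$, or on all entries if there are fewer than $i$. We regard this table as a number below $2^{3i^3}$.

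Define the *type of $\bar X$ at level $i$* by recursion on $i\in I$:

$$t_i(\bar X)=\Bigl(\,d_i(\bar X),\ \bigl\{\,\langle t_j(\bar X,Z):j<i\rangle\ :\ Z\subseteq[0,a_i)\,\bigr\}\Bigr).\tag{$*$}$$

Thus a type records the basic relations, together with the lower types that can be obtained by adding one more set.

The recursion takes place in $M$. In it, $Z$ ranges over $M$-finite sets, and $t_i$ is defined on $M$-finite tuples of $M$-finite subsets of $[0,a_i)$. For other tuples, including finite tuples from $\mathcal X$ or $\mathcal Y$, the notation $t_i(\bar X)$ means $t_i(\bar X{\restriction}a_i)$. Since $a_j\le a_i$ for $j<i$, equation $(*)$ holds for these tuples too.

The key property of types is that their size has a bound independent of the numbers $a_i$.

**Lemma 2.** *The recursion $(*)$ is well defined, and $t_i(\bar X)<b_n$ for all $i\in I$. The value $t_i(\bar X)$ is an elementary function of the numbers coding $\bar X{\restriction}a_i$ and $\langle a_0,\dots,a_i\rangle$, with parameter $b_n$.*

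*Proof.* We first check that the recursion preserves the bound $t_i<b_{i+1}$. Suppose that all types at levels $j<i$ are below $B=b_i$, and note that $B\ge\max(16,i)$. A pair of numbers below $B$ has code below $4B^2$. So each sequence in $(*)$ has code below $2^{4B^2}$, and both components of $t_i(\bar X)$ are below $P=2^{2^{4B^2}}$. Since $4B^2+2\le 2^B$, we get

$$t_i(\bar X)<4P^2\le E(B)=b_{i+1}\le b_n.$$

It follows that $(*)$ is an ordinary bounded recursion. In detail, let $\bar X$ have length $m$. Form the table whose row $j$, for $j\le i$, lists the values of $t_j$ on all tuples of at most $m+i-j$ subsets of $[0,a_j)$. By $(*)$, each row is obtained from the earlier rows by an elementary operation. The entries stay below $b_n$, so the code of the table has a bound elementary in $m,i,a_i,b_n$. Elementary induction on rows shows that the table exists and that any two such tables agree where they overlap. The value $t_i(\bar X)$ is read from the last row. ∎

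## 5. The extension lemma

For tuples $\bar X$ from $\mathcal X$ and $\bar Y$ from $\mathcal Y$ of the same standard length, write

$$\bar X\sim\bar Y\quad\text{if}\quad t_i(\bar X)=t_i(\bar Y)\text{ for all }i\in I.$$

**Lemma 3.** *If $\bar X\sim\bar Y$ and $X\in\mathcal X$, then there is $Y\in\mathcal Y$ with $(\bar X,X)\sim(\bar Y,Y)$. The same holds with the two models interchanged.*

*Proof.* By symmetry, it suffices to prove the first statement. For $i\in I$, put

$$p_i=\langle t_j(\bar X,X):j<i\rangle .$$

Taking $Z=X{\restriction}a_i$ in $(*)$ shows that $p_i$ is $M$-finite and belongs to the second component of $t_i(\bar X)$.

*Step 1: code the types of $(\bar X,X)$ by one number.* Let $S$ be the $M$-finite set of all sequences of length $n$ with entries below $b_n$. We claim that some $s\in S$ satisfies

$$s_j=t_j(\bar X,X)\quad\text{for all }j\in I.$$

Otherwise, for every $s\in S$ there is an $a$ such that this equation fails for some $j\in I$ with $a_j\le a$. By $\mathrm B\Sigma^0_1$ in $(M,\mathcal X)$, a single $a$ works for all $s\in S$. Choose $i\in I$ with $a_i>a$. Then every $s\in S$ fails the equation at some $j<i$. But $p_i$, padded with zeros, belongs to $S$ and satisfies the equation for all $j<i$. This contradiction proves the claim. Fix $s$ as in the claim.

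*Step 2: realize these types in $\mathcal Y$.* Identify a binary string with the finite set it describes, and let

$$T=\{\sigma:\ t_j(\bar Y,\sigma)=s_j\text{ for all }j\in I\text{ with }a_j\le|\sigma|\}.$$

This is a tree, because $t_j$ reads its arguments only below $a_j$. The quantifier on $j$ is bounded by $n$, so the definition of $T$ is elementary by Lemma 2. Its only set parameters are $\bar Y$ and those of $\theta$. Hence $T\in\mathcal Y$.

Given $\ell\in M$, choose $i\in I$ with $a_i>\ell$. Since $t_i(\bar X)=t_i(\bar Y)$, the sequence $p_i$ belongs to the second component of $t_i(\bar Y)$. So some $M$-finite set $Z$ satisfies $t_j(\bar Y,Z)=s_j$ for all $j<i$. The first $\ell$ bits of $Z$ form a node of $T$.

Thus $T$ has nodes of every length. By Weak König's Lemma, it has a path $Y\in\mathcal Y$. For every $j\in I$ we then have $t_j(\bar Y,Y)=s_j=t_j(\bar X,X)$. ∎

## 6. Proof of the theorem

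If $\bar X\sim\bar Y$, then the two tuples satisfy the same basic relations. Indeed, a basic relation holds of given sets exactly when it holds of their truncations to $a_i$ for all sufficiently large $i\in I$. This is recorded in $d_i$ once $i$ exceeds the length of the tuple.

Start on both sides with the tuple consisting of $\bar C$ and the singletons $\{c\}$ for $c$ in $\bar c$. This tuple is $\sim$-related to itself. Since $\mathcal X$ and $\mathcal Y$ are countable, alternate applications of Lemma 3 extend it to enumerations $(X_k)_{k\in\omega}$ of $\mathcal X$ and $(Y_k)_{k\in\omega}$ of $\mathcal Y$ that satisfy the same basic relations.

In particular, $X_k\subseteq X_l$ if and only if $Y_k\subseteq Y_l$. So $H(X_k)=Y_k$ is a well-defined bijection $H\colon\mathcal X\to\mathcal Y$ that preserves inclusion in both directions.

In each model the singletons are exactly the minimal nonempty sets. Hence $H(\{x\})=\{h(x)\}$ defines a bijection $h\colon M\to M$, and

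$$x\in X\iff\{x\}\subseteq X\iff\{h(x)\}\subseteq H(X)\iff h(x)\in H(X).$$

On singletons, the other two basic relations are the graphs of addition and multiplication. So $h$ preserves $+$ and $\cdot$. It therefore also preserves $0$, $1$, $<$ and exponentiation, which are definable from them.

Thus $(h,H)$ is an isomorphism from $(M,\mathcal X)$ onto $(M,\mathcal Y)$. By the choice of the starting tuple, it fixes $\bar c$ and $\bar C$. ∎

## References

1. C. T. Chong and K. J. Mourad, *The degree of a $\Sigma_n$ cut*, Ann. Pure Appl. Logic 48 (1990), 227–235.
2. H.-D. Ebbinghaus and J. Flum, *Finite Model Theory*, 2nd ed., Springer, 1999.
3. M. Fiori-Carones, L. A. Kołodziejczyk, T. L. Wong and K. Yokoyama, *An isomorphism theorem for models of weak König's lemma without primitive recursion*, J. Eur. Math. Soc. 28 (2026), 3203–3233; arXiv:2112.10876.
4. L. A. Kołodziejczyk and K. Yokoyama, *Categorical characterizations of the natural numbers require primitive recursion*, Ann. Pure Appl. Logic 166 (2015), 219–231; arXiv:1410.3649.
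5. R. Kossak, *On extensions of models of strong fragments of arithmetic*, Proc. Amer. Math. Soc. 108 (1990), 223–232; correction, ibid. 112 (1991).
6. F. Pakhomov, *Lévy–Montague reflection is $\Pi^1_1$-conservative over $\mathsf{WKL}_0$*, arXiv:2608.07050, 2026.
7. L. Patey, *The first-order part of the Ordered Variable Word theorem*, arXiv:2610.27643, 2026.
8. S. G. Simpson and R. L. Smith, *Factorization of polynomials and $\Sigma^0_1$ induction*, Ann. Pure Appl. Logic 31 (1986), 289–306.
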